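\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Report}{\textnormal{\textsc{Report}}}

\title{Shorter Proofs for Dynamic Independent Set\\
of Weighted Hypercubes and Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of geometric objects is independent if its members are pairwise
disjoint. Henzinger, Neumann and Wiese (SoCG 2020) showed how to maintain a
$(4+\eps)2^d$-approximate maximum weight independent set of hypercubes under
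insertions and deletions. Their algorithm is deterministic and has
polylogarithmic worst-case update time, provided that the hypercubes lie in
$[0,N]^d$ and have side length at least $1$. For intervals they achieved the
ratio $1+\eps$.

We give shorter proofs of both theorems, each with a stronger conclusion. The
only outside result we use is the dynamic range tree.
\begin{itemize}
\item For weighted hypercubes, a local-ratio stack in each grid cell gives the
ratio $(1+\eps)2^d$ within the original update time.
\item For weighted intervals, one recurrence gives the ratio $1+\eps$ with
update time $O(\eps^{-6}\log^2 n\log^5 N)$.
\end{itemize}
\end{abstract}

\section{Introduction}

In the geometric independent set (IS) problem we are given $n$ weighted
objects and look for a heaviest subfamily of pairwise disjoint ones. For
intervals this is a textbook dynamic program. For unit squares the problem is
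$\mathsf{NP}$-hard~\cite{FPT81}, while hypercubes in any fixed dimension admit
approximation schemes~\cite{Chan03,EJS05}.

Henzinger, Neumann and Wiese~\cite{HNW20} considered the fully dynamic
version, in which objects arrive and leave one at a time. Their main
theorem~\cite[Theorem~11]{HNW20} gives a $(4+O(\eps))2^d$-approximation for
weighted hypercubes with polylogarithmic worst-case update time. They then use
this algorithm as a subroutine in a $(1+\eps)$-approximation for weighted
intervals.

\medskip\noindent\textbf{Our contributions.}
(1)~We give a short proof of the theorem on weighted hypercubes
(Theorem~\ref{thm:cubes}). It improves the ratio by a factor of $4$, and one
deterministic algorithm meets both the deterministic and the randomized time
bound of~\cite{HNW20}. For unit weights it also attains the ratio and update
time of their separate algorithm for unweighted hypercubes.

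(2)~We give a short proof of the theorem on weighted intervals
(Theorem~\ref{thm:intervals}) that does not use the hypercube algorithm.
Table~\ref{tab:results} compares the bounds. We do not revisit the lower
bounds of~\cite{HNW20} or their reduction from hyperrectangles to intervals.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|l|}
\hline
Objects & Ratio & Worst-case update time & Source\\
\hline
Hypercubes & $(4+\eps)2^d$ &
 $(d/\eps)^{O(d^2+1/\eps)}\log W\log^{2d-1}n\log^{2d+1}N$ & \cite{HNW20}\\
 & $(4+\eps)2^d$ &
 $(d/\eps)^{O(d^2)}\log W\log^{2d-1}n\log^{2d+2}N$ & \cite{HNW20}, randomized\\
 & $(1+\eps)2^d$ &
 $(d/\eps)^{O(d^2)}\log W\log^{2d-1}n\log^{2d+1}N$ & Theorem~\ref{thm:cubes}\\
\hline
Intervals & $1+\eps$ &
 $(1/\eps)^{O(1/\eps)}\log W\log^2n\log^5N$ & \cite{HNW20}\\
 & $1+\eps$ & $O(\eps^{-7}\log^{12}n+\eps^{-6}\log^{13}n)$ & \cite{CMR}\\
 & $1+\eps$ & $O(\eps^{-6}\log^2n\log^5N)$ & Theorem~\ref{thm:intervals}\\
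\hline
\end{tabular}
\caption{Dynamic algorithms for objects with weights in $[1,W]$.}
\label{tab:results}
\end{table}

\noindent\textbf{Techniques.}
We keep the framework of~\cite{HNW20}. Objects are assigned to the cells of a
hierarchical grid, and an update recomputes the cells on one path to the root.
Within a cell we also keep their way of finding the smallest profitable
hypercube, which is to query all boxes of an auxiliary grid of weighted
quantiles.

\emph{Weighted hypercubes.}
In~\cite{HNW20} a selected hypercube evicts the earlier ones that it meets.
The analysis passes tokens along these evictions, charges light and heavy
hypercubes separately, and places weights on perturbed vertices. We evict
nothing. A selected hypercube goes on a stack with a \emph{price}, namely its
weight minus the prices of the earlier hypercubes that it meets. This is the
local-ratio method~\cite{BBFNS01,AADK02,YB12}, and we keep the stacks short
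with the $(1+\eps)$-threshold that Paz and Schwartzman~\cite{PS17} introduced
for streaming matchings (see also~\cite{GW19}). The analysis then consists of
two inequalities: the solution weighs at least the total price, and the
optimum weighs at most about $2^d$ times the total price.

Prices also take care of reporting the solution, for which~\cite{HNW20} needs
a further global data structure and further auxiliary grids. We skip a cell as
soon as the hypercubes already reported have paid for it. A single induction
then gives both the weight of the solution and the fact that every cell we
enter leads to some output. Finally, we replace the two-stage construction of
$(d/\eps)^{O(1/\eps)}$ grid offsets by $O(d/\eps)$ diagonal shifts, using
Chan's idea of an odd number of shifts~\cite{Chan98,Chan03}.

\emph{Weighted intervals.}
Each cell packs some of its solutions into \emph{bundles}, which its parent
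treats as ordinary intervals. Two observations keep the proof short. First,
the auxiliary grid needs no approximation algorithm: it is enough to place at
the midpoint of each cell the largest weight that crosses it within the cell.
Second, a near-optimal solution needs only one bundle from each child, so the
additive errors of the cells simply add up. Indexing the dynamic program by
weight, and moving a cut inwards until it avoids all heavy intervals, are
ideas from Compton, Mitrovi\'c and Rubinfeld~\cite{CMR}.

\medskip\noindent\textbf{Other related work.}
Compton et al.~\cite{CMR} refine the decomposition of~\cite{HNW20} into sparse
and dense ranges. Their update time for weighted intervals is polynomial in
$1/\eps$ and, unlike ours, independent of $N$. Bhore et al.~\cite{BCIK20} and
Cardinal et al.~\cite{CIK21} handle unweighted hypercubes with unrestricted
coordinates. Bhore and Chan~\cite{BC25} give a simple algorithm for weighted
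fat objects, with ratio $O(1/\delta)$ and amortized update time
$n^{O(\delta)}$ in fixed dimension. None of these results implies the theorem
on weighted hypercubes, and we know of no proof of it besides the original.

\medskip\noindent\textbf{Problem definition and notation.}
A \emph{box} is an open set $B=\prod_{j=1}^d(x_j(B),y_j(B))$. The input is a
changing set $\CC$ of $n$ open axis-parallel hypercubes in $[0,N]^d$,
\emph{cubes} for short, with real coordinates. A cube $C$ has side length
$s(C)\ge1$ and weight $w(C)\in[1,W]$, where $N$ and $W$ are known. We write
$\OPT$ for the largest weight of an IS. As in~\cite{HNW20}, the solution is
stored implicitly and is reported on request, in polylogarithmic time per
cube. We assume $0<\eps\le1/2$ and $N=2^L$ with $L$ an integer, and put
$h=L+1$. Arithmetic and comparisons take constant time. In running times,
$\log x$ means $\log_2\max\{x,2\}$.

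Sections~\ref{sec:grid} and~\ref{sec:cubes} treat hypercubes, with two routine
reductions to range trees left to Appendix~\ref{sec:omitted}.
Appendix~\ref{sec:intervals} treats intervals and is not needed for the main
theorem.

\section{Hierarchical Grid Decomposition}
\label{sec:grid}

Let $m$ be the least odd integer with $m\ge d/\eps$, and let $M=(2m+1)^d$. Fix
an \emph{offset} $a\in\{0,\dots,m-1\}$. For $\ell\in\{0,\dots,L\}$, the
axis-parallel hyperplanes with coordinates in $aN+m2^\ell\Z$ divide $\R^d$
into open \emph{cells of level $\ell$}. A cell $Q$ of level $\ell\ge1$
contains $2^d$ cells of level $\ell-1$, its \emph{children} $\ch(Q)$. The
hyperplanes of level $L$ lie at multiples of $N$, so one cell $Q^*$ of level
$L$ contains the whole input. We use only $Q^*$ and its descendants.

A cube $C$ has \emph{level} $\ell$ if $2^{\ell-1}<s(C)\le2^\ell$. We
\emph{assign} $C$ to the cell of its own level that contains it, and
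\emph{discard} $C$ if there is no such cell.

\begin{lem}\label{lem:grid}
\textup{(a)} For some offset, the cubes that are not discarded include an IS
of weight at least $(1-\eps)\OPT$.
\textup{(b)} For each cell $Q$ of level $\ell$ there are $M$ points such that
every cube of level at least $\ell$ that meets $Q$ contains one of them.
\end{lem}
\begin{proof}
(a) All hyperplanes of level $\ell$ lie at multiples of $2^\ell$, and each of
the $d$ projections of a cube of level $\ell$ contains at most one such
multiple $k2^\ell$. We have $k2^\ell\in aN+m2^\ell\Z$ if and only if
$k\equiv a2^{L-\ell}\pmod m$. As $m$ is odd, this holds for exactly one $a$.
So each cube is discarded for at most $d\le\eps m$ offsets, and we average
over~$a$.

(b) Take the points of $2^{\ell-1}\Z^d$ in the closure of $Q$.
\end{proof}

Let $\CC'(Q)$ be the set of cubes assigned to $Q$, and let $\CC(Q)$ be the set
of those assigned to $Q$ or to a descendant. Let $\OPT(Q)$ be the largest
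weight of an IS in $\CC(Q)$, and let $w^*(Q)$ be the largest weight in
$\CC'(Q)$, or $0$ if this set is empty. Since the cells of one level are
disjoint,
\begin{equation}\label{eq:levels}
\sum_{Q'\subseteq Q}\OPT(Q')\le h\cdot\OPT(Q).
\end{equation}

\noindent\textbf{Data structures.}
We use the range trees of Willard and Lueker~\cite{WL85}. They store $n$
points of $\R^k$, each carrying a real value. One can insert or delete a
point, and ask for the sum of the values or for a point of least value in an
orthogonal range. Each operation takes worst-case time $2^{O(k)}\log^kn$.

Define the \emph{key} of a cube to be its side length if $d\ge2$, and its
right endpoint if $d=1$. The next lemma is proved in
Appendix~\ref{sec:omitted}.

\begin{lem}\label{lem:ds}
For a dynamic set of $n$ cubes, each carrying a real value, we can support
updates and the following queries about a box $B$ in the stated worst-case
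time.
\begin{enumerate}
\item[\textup{(a)}] Return the total value of the cubes that meet $B$, in time
$2^{O(d)}\log^dn$.
\item[\textup{(b)}] Return a cube of least key contained in $B$, if there is
one, in time $2^{O(d)}\log^{2d-1}n$.
\end{enumerate}
\end{lem}

We also use quantiles. Suppose that finitely many points of a segment carry
positive masses of total $\sigma$, and let $\theta>0$. The
\emph{$\theta$-quantiles} are the two ends of the segment and, for each
integer $1\le i\le\sigma/\theta$, the first point at which the cumulative mass
reaches $i\theta$. There are at most $2+\sigma/\theta$ of them, and a
subinterval that contains none of them has mass at most $\theta$. If there is
no mass, we take only the two ends and allow $\theta=0$.

\medskip\noindent\textbf{Algorithmic framework.}
We run one copy of the algorithm for each offset. It stores the cells with
$\CC(Q)\ne\emptyset$ as a tree. When a cube $C$ is inserted or deleted, we
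walk down from $Q^*$ to find the at most $h$ cells with $C\in\CC(Q)$, and we
\emph{rebuild} them from the bottom up. Thus, between updates, nothing in or
below a cell has changed since that cell was last rebuilt.

\section{Weighted Hypercubes}
\label{sec:cubes}

We round all weights down to powers of $1+\eps$, fix an offset, and put
$\eta=\eps/(Mh)$. Each cell $Q$ has a stack $\St(Q)$ of cubes from $\CC'(Q)$,
and each cube $D$ on it has a price $p(D)>0$. Let $P(Q)$ be the set of cubes
on the stacks of $Q$ and its descendants, and let $p(Q)$ be their total price.
The \emph{load} of a box $B$ is
\[
\lambda_Q(B)=\sum_{D\in P(Q):\,D\cap B\ne\emptyset}p(D).
\]

To rebuild $Q$, we empty $\St(Q)$ and repeat the following round, always using
the current values of $P(Q)$, $p(Q)$ and $\lambda_Q$.
\begin{enumerate}
\item For each $j$, put mass $p(D)$ on $x_j(D)$ and on $y_j(D)$ for every
$D\in P(Q)$. Let $Z_j$ be the set of $\frac{\eta}{2d}\,p(Q)$-quantiles in
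$[x_j(Q),y_j(Q)]$. A box $B$ is \emph{aligned} if $x_j(B),y_j(B)\in Z_j$ for
all~$j$.
\item Call $C\in\CC'(Q)$ \emph{eligible} if it lies in an aligned box $B$ with
\begin{equation}\label{eq:eligible}
w(C)\ge\max\{(1+\eps)\lambda_Q(B),\ \eta\,w^*(Q)\}.
\end{equation}
If no cube is eligible, stop. Otherwise take an eligible cube $C$ of least
key, set $p(C)=w(C)-\lambda_Q(C)$, and push $C$ onto $\St(Q)$.
\end{enumerate}
Once pushed, $C$ has load at least $w(C)$, so it is not pushed again. The term
$\eta\,w^*(Q)$ serves only to keep $W$ out of the reporting time.

\begin{lem}\label{lem:stack}
A rebuild pushes at most
$\frac{2M}{\eps}\left(1+\log_{1+\eps}\min\{W,1/\eta\}\right)$ cubes.
\end{lem}
\begin{proof}
When $C$ is chosen we have $\lambda_Q(C)\le\lambda_Q(B)\le w(C)/(1+\eps)$, so
$p(C)\ge\eps w(C)/2$. Consider the pushed cubes that have a given weight $t$
and contain a given one of the $M$ points from Lemma~\ref{lem:grid}(b). The
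last of them meets all the others, so by the definition of its price, their
prices sum to at most $t$. Hence there are at most $2/\eps$ of them. Finally,
$t$ is a power of $1+\eps$ between $\max\{1,\eta\,w^*(Q)\}$ and $w^*(Q)$.
\end{proof}

We obtain the solution by unwinding the stacks from the root downwards. For a
set $A$ of cubes write $\lambda_Q(A)=\sum_{C\in A}\lambda_Q(C)$; we think of
this as the amount that $A$ has paid towards $p(Q)$. The procedure
$\Report(Q,A)$ works as follows.
\begin{enumerate}
\item If $\lambda_Q(A)\ge p(Q)$, return.
\item Go through $\St(Q)$ from top to bottom, and output each cube that is
disjoint from the cubes in $A$ and from those output before it. Let $K$ be the
set of cubes output in this step.
\item For each $Q'\in\ch(Q)$, call
$\Report(Q',\{C\in A\cup K: C\cap Q'\ne\emptyset\})$.
\end{enumerate}
Our solution $\SOL$ is the output of $\Report(Q^*,\emptyset)$. The next two
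lemmas compare it with the optimum by way of the total price.

\begin{lem}\label{lem:lower}
The whole output $I$ of $\Report(Q,A)$ is an IS whose cubes avoid those in
$A$, and
\[
w(I)+\lambda_Q(A)\ge p(Q).
\]
In particular, $w(\SOL)\ge p(Q^*)$, and $p(Q)\le\OPT(Q)$ for every cell $Q$.
\end{lem}
\begin{proof}
We use induction on the level. Disjointness holds by construction, and the
inequality is trivial if the call returns in Step~1. Otherwise, note that for
$C\in K$ the weight $w(C)$ is the sum of three terms: $p(C)$, the prices of
the cubes below $C$ in $\St(Q)$ that meet $C$, and
$\sum_{Q'\in\ch(Q)}\lambda_{Q'}(C)$. Every cube of $\St(Q)$ belongs to $K$, or
meets a cube of $K$ above it, or meets a cube of $A$. Therefore
\[
w(K)+\lambda_Q(A)\ge\sum_{D\in\St(Q)}p(D)
 +\sum_{Q'\in\ch(Q)}\lambda_{Q'}(A\cup K).
\]
By induction, the call for a child $Q'$ outputs weight at least
$p(Q')-\lambda_{Q'}(A\cup K)$. Adding these inequalities proves the claim. The
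last two statements are the case $A=\emptyset$.
\end{proof}

\begin{lem}\label{lem:upper}
We have $2^dp(Q^*)\ge(1-2\eps)\OPT(Q^*)$.
\end{lem}
\begin{proof}
Say that $D\in P(Q^*)$ \emph{blocks} a cube $C$ if $C\cap D$ is a nonempty box
that shares a vertex with $D$. Two boxes inside $D$ that share the same vertex
of $D$ intersect, so $D$ blocks at most $2^d$ cubes of any IS. We claim that
for every cell $Q$ and every $C\in\CC'(Q)$,
\begin{equation}\label{eq:cover}
\frac{w(C)}{1+\eps}\le\sum_{D\text{ blocks }C}p(D)+\eta\,\OPT(Q).
\end{equation}

In the last rebuild of $Q$, consider the start of the first round that stops
or pushes a cube of larger key than $C$. At this moment $C$ is not eligible.
Moreover, each $D\in P(Q)$ has a lower level than $C$ or a key at most that of
$C$. In both cases there is no $j$ with $x_j(D)<x_j(C)$ and $y_j(C)<y_j(D)$,
so $D$ blocks $C$ if it meets $C$. Hence $\lambda_Q(C)$ is at most the sum
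in~\eqref{eq:cover}.

Let $B$ be the smallest aligned box containing $C$. If $D\in P(Q)$ meets $B$
but not $C$, then for some $j$ we have $y_j(D)\in(x_j(B),x_j(C)]$ or
$x_j(D)\in[y_j(C),y_j(B))$. These $2d$ intervals contain no quantile, so
$\lambda_Q(B)\le\lambda_Q(C)+\eta\,p(Q)$. Since~\eqref{eq:eligible} fails,
\[
w(C)<\max\{(1+\eps)(\lambda_Q(C)+\eta\,p(Q)),\ \eta\,w^*(Q)\}.
\]
The value $p(Q)$ only grows in later rounds, so it is at most $\OPT(Q)$ by
Lemma~\ref{lem:lower}. Also $w^*(Q)\le\OPT(Q)$. This proves~\eqref{eq:cover}.

Now sum~\eqref{eq:cover} over an optimal IS in $\CC(Q^*)$. By
Lemma~\ref{lem:grid}(b), at most $M$ of its cubes are assigned to any one
cell. With~\eqref{eq:levels} we get
\[
(1-\eps)\OPT(Q^*)\le2^dp(Q^*)+M\eta\sum_Q\OPT(Q)
\le2^dp(Q^*)+\eps\,\OPT(Q^*).\qedhere
\]
\end{proof}

It remains to put the lemmas together and to count operations.

\begin{thm}\label{thm:cubes}
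There is a deterministic fully dynamic algorithm that maintains a
$(1+\eps)2^d$-approximate maximum weight IS $\SOL$ of $d$-dimensional
hypercubes with worst-case update time
\[
(d/\eps)^{O(d^2)}\log W\log^{2d-1}n\log^{2d+1}N.
\]
It reports $\SOL$ in time $(d/\eps)^{O(d)}|\SOL|\log^{d+1}N$. In time $O(1)$
it returns a number $p$ with $p\le w(\SOL)\le\OPT\le(1+\eps)2^dp$.
\end{thm}
\begin{proof}
\emph{Ratio.} After each update we select the offset that maximizes
$p:=p(Q^*)$. Lemma~\ref{lem:lower} gives $w(\SOL)\ge p$. Rounding the weights
and Lemma~\ref{lem:grid}(a) each preserve a fraction $1-\eps$ of the optimum,
so Lemma~\ref{lem:upper} gives $2^dp\ge(1-4\eps)\OPT$. We run the algorithm
with $\eps/8$ in place of~$\eps$.

\emph{Updates.} A cell $Q$ stores $P(Q)$ in the structure of
Lemma~\ref{lem:ds}(a). It stores the masses of Step~1 of the rebuild in $d$
balanced search trees with subtree sums, which give each quantile in time
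$O(\log n)$. Every push and pop is recorded in these structures at its own
cell and at all ancestors. For each power $t\in[1,W]$ of $1+\eps$, the cell
also stores $\{C\in\CC'(Q):w(C)\ge t\}$ in the structure of
Lemma~\ref{lem:ds}(b). An update changes $O(\eps^{-1}\log W)$ of the latter
structures per offset. A search tree on the weights occurring in $\CC'(Q)$
gives $w^*(Q)$, and the structure that matches any threshold, in time
$O(\log n)$.

A round makes one load query and one containment query for each of the at most
$(2+4d/\eta)^{2d}$ aligned boxes. It thus takes time
$(d/\eps)^{O(d^2)}h^{2d}\log^{2d-1}n$, which also covers recording a push or a
pop. By Lemma~\ref{lem:stack}, a rebuild has $(d/\eps)^{O(d)}\log W$ rounds
and pops. An update causes at most $mh$ rebuilds.

\emph{Reporting.} By Lemma~\ref{lem:lower}, a call of \Report{} that passes
Step~1 outputs at least one cube, itself or recursively. So there are at most
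$h|\SOL|$ such calls, each making at most $2^d$ further calls. In every call
$|A\cup K|\le M$ by Lemma~\ref{lem:grid}(b), and the stack has
$(d/\eps)^{O(d)}\log N$ entries by Lemma~\ref{lem:stack}. There are at most
$2N^d$ cells, so $\log|P(Q)|=O(d\log(dN/\eps))$. Hence a load query, and also
a whole call without its recursive calls, takes time $(d/\eps)^{O(d)}\log^dN$.
\end{proof}

\appendix

\section{Dynamic Independent Set of Weighted Intervals}
\label{sec:intervals}

In this section $d=1$. We use only range trees, quantiles and
inequality~\eqref{eq:levels} from the main text.

\begin{thm}\label{thm:intervals}
There is a deterministic fully dynamic algorithm that maintains a
$(1+\eps)$-approximate maximum weight IS $\SOL$ of intervals with worst-case
update time $O(\eps^{-6}\log^2n\log^5N)$. It returns $w(\SOL)$ in time $O(1)$
and reports $\SOL$ in time $O(|\SOL|\log N)$.
\end{thm}

We need neither offsets nor rounded weights, and we assume $\eps\le1/40$. The
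cells are now the open dyadic subintervals of $Q^*=(0,N)$ of length at least
$1$. Let $\CC(Q)$ consist of the input intervals inside $Q$, and let $\CC'(Q)$
consist of those among them that contain the midpoint of $Q$. Every input
interval belongs to $\CC'(Q)$ for the smallest cell $Q$ containing it. For any
interval $J$, let $\OPT(J)$ be the largest weight of an IS inside $J$.

\medskip\noindent\textbf{Auxiliary grid.}
Put mass $w^*(Q)$ on the midpoint of each cell $Q$, and let $\mu(J)$ be the
total mass in $J$. Each input interval contains mass at least its weight.
From this and~\eqref{eq:levels},
\begin{equation}\label{eq:mu}
\OPT(J)\le\mu(J)\qquad\text{and}\qquad
\mu(Q)=\sum_{Q'\subseteq Q}w^*(Q')\le h\cdot\OPT(Q).
\end{equation}
A cell $Q$ will store weighted intervals called \emph{bundles}. Let $b_Q(J)$
be the largest weight of a bundle of $Q$ inside $J$, or $0$ if there is none,
and let $b(Q)=b_Q(Q)$. To rebuild a cell $Q$ with halves $Q_1,Q_2$, we first
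set its \emph{unit}
\[
u(Q)=\max\Bigl\{u(Q_1),\ u(Q_2),\
\frac{\eps^2}{h}\bigl(b(Q_1)+b(Q_2)+w^*(Q)\bigr)\Bigr\},
\]
and let $Z(Q)$ be the set of $u(Q)$-quantiles of the mass in $Q$. A half that
contains no input interval is not stored; this includes the halves of length
$1/2$. By convention it has unit $0$ and no bundles, and its set $Z$ consists
of its two ends. All stored cells have a positive unit.

\medskip\noindent\textbf{Bundles.}
The \emph{items} of $Q$ are the intervals of $\CC(Q)$ and the bundles of $Q_1$
and $Q_2$. Let $\nxt(x,t)$ be the least right endpoint of an item with left
endpoint at least $x$ and weight at least $t$, or $\infty$ if there is none.
For each $z\in Z(Q)$ we compute
\begin{equation}\label{eq:dp}
T_z(0)=z,\qquad
T_z(v)=\min_{0\le i<v}\nxt\bigl(T_z(i),\,(v-i)\,u(Q)\bigr)
\quad(v=1,2,\dots),
\end{equation}
stopping at the first infinite value. Each finite entry with $v\ge1$ gives a
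bundle $(z,T_z(v))$ of weight $v\,u(Q)$. It keeps pointers to the entry $i$
and the item that attain the minimum.

Following the pointers expands a bundle into an IS of input intervals that
lies inside the bundle and weighs at least as much. Hence the computation
stops, $b(Q)\le\OPT(Q)$, and, by induction,
\begin{equation}\label{eq:unit}
u(Q)\le2\eps^2\,\OPT(Q)/h.
\end{equation}
The solution $\SOL$ is the expansion of a heaviest bundle of $Q^*$. An update
rebuilds the cells that contain the affected interval, from the bottom up.

\subsection{Analysis}

Let $E(Q)=\frac9\eps\sum_{Q'\subseteq Q}u(Q')$. By~\eqref{eq:levels}
and~\eqref{eq:unit}, $E(Q)\le18\eps\,\OPT(Q)$.

\begin{lem}\label{lem:bundles}
If $J=[z,z']$ with $z,z'\in Z(Q)$, then $b_Q(J)\ge(1-2\eps)\OPT(J)-E(Q)$. In
particular, $b(Q)\ge(1-20\eps)\OPT(Q)$.
\end{lem}
\begin{proof}
We use induction on the length of $Q$. The claim is trivial if $Q$ contains no
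input interval, so let $u=u(Q)>0$.

First we show that the recurrence loses at most $u$ per item. Let
$I_1,\dots,I_q$ be disjoint items inside $J$, from left to right, and put
$v_i=\sum_{j\le i}\lfloor w(I_j)/u\rfloor$. By induction on $i$, all entries
$T_z(v)$ with $v\le v_i$ are at most the right endpoint of $I_i$: for
$v>v_{i-1}$, use the term of~\eqref{eq:dp} that starts from $T_z(v_{i-1})$.
Thus
\begin{equation}\label{eq:chain}
b_Q(J)\ge v_qu\ge w(I_1)+\dots+w(I_q)-qu.
\end{equation}

Next we choose the items. Let $S$ be an optimal IS inside $J$. Call an
interval of $S$ \emph{heavy} if it weighs at least $u/\eps$, and call a point
of $J$ \emph{free} if no heavy interval contains it. For $r=1,2$, let $F_r$ be
the closed segment from the first to the last free point of $Z(Q_r)$, or the
empty set if there is no such point. Each heavy interval lies inside $F_r$ or
is disjoint from it. Let $H$ be the set of heavy intervals disjoint from
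$F_1\cup F_2$, and let $k=|H|$. Then $ku\le\eps\,w(H)$.

Removing $F_1$, $F_2$ and the closures of the intervals of $H$ from $(z,z')$
leaves at most $k+3$ open \emph{gaps}. A point of $Z(Q_r)\cap J$ is either
free, and then lies in $F_r$, or lies in a heavy interval. So no gap contains
a point of $Z(Q_1)\cup Z(Q_2)$. Each gap therefore lies in one half $Q_r$ and
has mass at most $u(Q_r)\le u$. Every interval of $S\setminus H$ lies in
$F_1$, in $F_2$ or in a gap, or it contains one of the at most four endpoints
of $F_1$ and $F_2$. In the last case it is not heavy. By~\eqref{eq:mu},
\[
w(S)\le w(H)+\OPT(F_1)+\OPT(F_2)+(k+3)u+4u/\eps.
\]
Apply~\eqref{eq:chain} to $H$ together with a heaviest bundle of $Q_r$ inside
$F_r$, for each $r$ for which one exists. The induction hypothesis and the
last inequality give
\begin{align*}
b_Q(J)&\ge w(H)+\sum_{r=1}^2\bigl((1-2\eps)\OPT(F_r)-E(Q_r)\bigr)-(k+2)u\\
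&\ge(1-2\eps)w(S)+2\eps\,w(H)-(2k+5)u-4u/\eps-E(Q_1)-E(Q_2)\\
&\ge(1-2\eps)w(S)-9u/\eps-E(Q_1)-E(Q_2)\\
&=(1-2\eps)\OPT(J)-E(Q).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Lemma~\ref{lem:bundles} gives $w(\SOL)\ge(1-20\eps)\OPT$, which is the claimed
ratio after scaling $\eps$ by a constant.

An IS contains at most one interval of $\CC'(Q)$. So
$\OPT(Q)\le\OPT(Q_1)+\OPT(Q_2)+w^*(Q)$, and Lemma~\ref{lem:bundles} yields
$u(Q)\ge\eps^2\OPT(Q)/(2h)$. Hence all finite entries of~\eqref{eq:dp} have
$v\le2h/\eps^2$, and $|Z(Q)|\le2+2h^2/\eps^2$ by~\eqref{eq:mu}. Each cell
stores $\mu(Q)$ and a search tree on the weights in $\CC'(Q)$, so a quantile
is found in time $O(h)$ by walking down from $Q$. A rebuild evaluates $\nxt$
at most $O(h^4/\eps^6)$ times.

Each evaluation is a two-dimensional range minimum query, in which an item is
the point (left endpoint, weight) and its value is its right endpoint. We keep
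one range tree for all input intervals, and ignore its answer if it lies
beyond the right end of $Q$. During the rebuild we fill a second range tree
with the $O(h^3/\eps^4)$ bundles of $Q_1$ and $Q_2$, keeping only the heaviest
for each pair of endpoints. This tree holds $O(n^2)$ points, because
$|Z(Q_r)|\le n+2$ and every bundle ends where an input interval ends. So each
operation takes time $O(\log^2n)$, and the at most $h$ rebuilds of an update
take time $O(\eps^{-6}h^5\log^2n)$.

Every bundle expands to at least one input interval, and bundles are nested to
depth at most $h$. So $\SOL$ is reported in time $O(h|\SOL|)$. Storing with
each bundle the true weight of its expansion gives $w(\SOL)$ in constant time.
\end{proof}

\section{Omitted Proofs}
\label{sec:omitted}

\subsection{Proof of Lemma~\ref{lem:ds}}

Write $B=\prod_j(\alpha_j,\beta_j)$, and write a stored cube as
$\prod_j(x_j,y_j)$.

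(a) We use the standard reduction to dominance sums~\cite{EO82}. Since
$y_j\le\alpha_j$ implies $x_j<\beta_j$, the indicator of the event that the
cube meets $B$ is
\[
\prod_{j=1}^d\bigl(\mathbf 1[x_j<\beta_j]-\mathbf 1[y_j\le\alpha_j]\bigr).
\]
Expanding the product writes the answer as a signed sum of $2^d$ range sums in
$\R^d$, one for each vertex of a cube. We keep a range tree for each of them.

(b) If $d=1$, a one-dimensional range tree gives the least $y_1$ subject to
$x_1\ge\alpha_1$, and we test whether $y_1\le\beta_1$.

If $d\ge2$, containment means $x_j\ge\alpha_j$ and $y_j\le\beta_j$ for all
$j$. We save one of these $2d$ coordinates by using
$\delta=x_1-x_2=y_1-y_2$. If $\delta\ge\alpha_1-\alpha_2$, then
$x_2\ge\alpha_2$ implies $x_1\ge\alpha_1$; otherwise the converse holds. If
$\delta\ge\beta_1-\beta_2$, then $y_1\le\beta_1$ implies $y_2\le\beta_2$;
otherwise the converse holds. In each of the four cases, containment is an
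orthogonal range condition on $2d-1$ coordinates: $\delta$, one of $x_1,x_2$,
one of $y_1,y_2$, and $x_j,y_j$ for $j\ge3$. We keep four range trees with the
keys as values, and return the least of their answers.\qed

\end{document}
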